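# A short proof of the Lorenzoni–Perletti theorem on Lauricella bi-flat F-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenzoni and Perletti proved that a regular F-manifold, with a weight attached to each Jordan block of $E\circ$, carries a unique Lauricella bi-flat structure. We give a short self-contained proof. The connection is written as a single divided difference in the tensor square of the tangent algebra, and its flatness follows from one identity for the resolvent. The argument does not depend on the Jordan type, and it works for every linear function $a_0$, not only for weighted traces.

## 1. The theorem

We work over $\mathbb K=\mathbb R$ with smooth data, or over $\mathbb K=\mathbb C$ with holomorphic data. For a torsion-free connection $\nabla$ and an endomorphism field $F$, put
$$(d_\nabla F)(X,Y)=(\nabla_XF)Y-(\nabla_YF)X .$$

A *flat structure* on an F-manifold $(M,\circ,e)$ is a connection $\nabla$ such that $\nabla e=0$ and $\nabla-\lambda\circ$ is flat and torsion-free for every constant $\lambda$.

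Let $E$ be an Euler field, so that $[e,E]=e$ and $\mathcal L_E\circ=\circ$. Suppose that $L=E\circ$ is invertible on a dense open set $M^\times$, and put $X*Y=L^{-1}(X\circ Y)$ there. A *bi-flat structure* [2] consists of a flat structure $\nabla$ on $(M,\circ,e)$ and a flat structure $\nabla^*$ on $(M^\times,*,E)$ such that
$$d_\nabla(V\circ)=d_{\nabla^*}(V\circ)\qquad\text{for every vector field }V.$$

The F-manifold is *regular* if $L$ has one Jordan block for each eigenvalue. The main theorem of [1] is stated in David–Hertling coordinates [3]. These are coordinates $u^{i(\alpha)}$, with $1\le\alpha\le r$ and $1\le i\le m_\alpha$, in which
$$e=\sum_\alpha\partial_{1(\alpha)},\qquad E=\sum_{i,\alpha}u^{i(\alpha)}\partial_{i(\alpha)},\qquad \partial_{i(\alpha)}\circ\partial_{j(\beta)}=\delta_{\alpha\beta}\,\partial_{(i+j-1)(\alpha)},$$
where $\partial_{k(\alpha)}=0$ for $k>m_\alpha$. Let $L_\alpha$ be the $\alpha$-th block of $L$.

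**Theorem A** (Lorenzoni–Perletti [1, §8]). *Consider a regular F-manifold in David–Hertling coordinates. For any $\epsilon_1,\dots,\epsilon_r\in\mathbb K$, put*
$$a_0=\sum_\alpha\epsilon_\alpha\operatorname{Tr}L_\alpha=\sum_\alpha m_\alpha\epsilon_\alpha u^{1(\alpha)}.$$
*Then there is exactly one bi-flat structure with $d_\nabla(L-a_0I)=0$.*

We prove a more general statement. Let $A$ be a commutative associative $\mathbb K$-algebra of dimension $n$ with unit $e$. Let $M\subset A$ be an open set of *generators*, that is, of elements $u$ such that $e,u,\dots,u^{n-1}$ is a basis of $A$. Vector fields on $M$ are maps $M\to A$. Put
$$X\circ Y=XY,\qquad E(u)=u,\qquad\text{so that}\qquad X*Y=u^{-1}XY.$$

These data satisfy the axioms that do not involve a connection. Constant fields $X$ commute and are closed under $\circ$, and the fields $uX$ commute and are closed under $*$. Hence the Hertling–Manin identity, which is tensorial, holds for both products. The Euler conditions follow from $[X,E]=X$ for constant $X$.

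Fix a linear form $\theta:A\to\mathbb K$. Define linear maps $\Delta:A\to A\otimes A$ and $T:A\otimes A\to A$ by
$$\Delta X=X\otimes e-e\otimes X,\qquad T(X\otimes Y)=\theta(Y)\,X .$$
Let $D$ be the ordinary directional derivative on the vector space $A$.

**Theorem B.** *Let $a_0(u)=\theta(u)$. There is exactly one bi-flat structure on $(M,\circ,e,E)$ with $d_\nabla(L-a_0I)=0$. It is given by*
$$\nabla_XY=D_XY-T\Big(\frac{\Delta X\,\Delta Y}{\Delta u}\Big),\qquad \nabla^*_XY=\nabla_XY-\nabla_{X*Y}E. \tag{1}$$

The quotient in (1) is taken in the algebra $A\otimes A$ and is defined in Step 1 below.

**Theorem B implies Theorem A.** Take $A=\prod_\alpha\mathbb K[t]/(t^{m_\alpha})$ and identify $\partial_{i(\alpha)}$ with $t^{i-1}$ in the $\alpha$-th factor. Then $\circ$, $e$ and $E$ are those of the David–Hertling chart, and $a_0$ is linear. Regularity says that the minimal polynomial of $L$ has degree $n$. Since $L$ is multiplication by $u$, this says that $u$ is a generator.

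Section 4 recovers from (1) the explicit Christoffel symbols of both connections given in [1].

## 2. Earlier work and what is new

The semisimple case of Theorem A is due to Lorenzoni [4], following [5] and [2]. The proof of the general case in [1] determines the Christoffel symbols recursively. It then checks the axioms by cases and by induction on block sizes. Flatness alone takes eleven cases, several with subcases.

Later work gives a more conceptual route. Lorenzoni, Perletti and van Gemst [6] attach a connection to each solution of $dd_La_0=0$ and show that it is flat exactly when $a_0$ is linear (Theorem 4.19 of the revised version). Arsie and Lorenzoni [7] construct such connections without coordinates on any cyclic F-manifold. The shortest proof of Theorem A that I can assemble from the literature needs:

1. existence and uniqueness of $\nabla$, and its compatibility with $\circ$ ([6], or [7, §3]);
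2. commutativity of the Lorenzoni–Magri flows [8], and independence of the first $n$ of them [6];
3. the theorem that such flows force a cyclic identity on the curvature $R$, and a check that $R(e,\cdot)=0$ [6];
4. the identity $\nabla\nabla E=0$ [1];
5. the duality theorem of Konishi, Minabe and Shiraishi [9], which supplies $\nabla^*$.

**What is new** here is the closed formula for $\nabla$ in (1) and the proof built on it. The formula makes existence, compatibility with $\circ$ and $\nabla\nabla E=0$ immediate. Items 2 and 3 are replaced by the single identity (7). None of the five items is assumed, and neither is the semisimple case. The proof has no case distinctions and no induction on dimension or block size.

Theorem B is also stronger than Theorem A. It shows that every linear $a_0$ gives a bi-flat structure, for every Jordan type. This was checked up to dimension four in [6] and conjectured there in general. Over $\mathbb R$, Theorem B also allows non-real eigenvalues.

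**Ideas from elsewhere.** In the semisimple case, the field $W$ of Step 3 is the generating function of the commuting flows of the $\epsilon$-system; see Pavlov [10]. Its scalar factor is an integrand of Lauricella type, whose confluent forms are studied in [11]. An equation like (7), for covectors, is used to prove flatness in [12]. Step 4 reproves the case of [9] that we need. The argument in Step 5 is the injectivity argument of [7, Lemma 3.3].

## 3. Proof of Theorem B

Tensor identities may be checked on constant fields, so from now on $X,Y,Z\in A$ are constant. We write $C_Y$ for multiplication by $Y$, and $\nabla_XC_Y$ for the covariant derivative of this endomorphism field.

### Step 1. The connection

Fix $u\in M$. Every $X\in A$ equals $f(u)$ for a unique polynomial $f$ of degree less than $n$. Let $X'\in A\otimes A$ be the value of the polynomial $\frac{f(x)-f(y)}{x-y}$ at $x=u\otimes e$, $y=e\otimes u$. Then $\Delta X=X'\Delta u$. Define
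$$\frac{\Delta X\,\Delta Y}{\Delta u}:=X'Y'\Delta u=X'\Delta Y=Y'\Delta X,\qquad \Gamma(X,Y):=-T\Big(\frac{\Delta X\,\Delta Y}{\Delta u}\Big).$$
The map $\Gamma$ is bilinear and symmetric, and it is rational in $u$ with no poles on $M$. So $\nabla=D+\Gamma$ is a torsion-free connection.

Any quotient may be used to compute $\Gamma$. Indeed, if $\Delta Y=q\,\Delta u$, then $X'\Delta Y=q\,\Delta X$. Thus
$$\Delta Y=q\,\Delta u\quad\Longrightarrow\quad\Gamma(X,Y)=-T(q\,\Delta X). \tag{2}$$

### Step 2. The derivatives of $e$, $E$, $\circ$ and $L$

Since $\Delta e=0$, we have $\nabla e=0$. Put $Q=\nabla E$. By (2) with $Y=u$ and $q=e\otimes e$,
$$QX=X-T(\Delta X)=(1-\theta(e))X+\theta(X)e. \tag{3}$$
Exchanging the two factors of $A\otimes A$ fixes $X'$, changes the sign of $\Delta Y$, and preserves the linear form $\theta T=\theta\otimes\theta$. Hence $\theta(\Gamma(X,Y))=0$, which means $\nabla\theta=0$. By (3),
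$$\nabla Q=0. \tag{4}$$

Next, $\Delta(YZ)-(Y\otimes e)\Delta Z=(e\otimes Z)\Delta Y$, and $T((Y\otimes e)b)=Y\,T(b)$ for all $b\in A\otimes A$. Multiplying the first identity by $X'$ and applying $-T$ gives
$$\Gamma(X,YZ)-Y\,\Gamma(X,Z)=-T\Big((e\otimes Z)\frac{\Delta X\,\Delta Y}{\Delta u}\Big).$$
The left side is $(\nabla_XC_Y)Z$, and the right side is symmetric in $X,Y$. Therefore
$$\nabla_XC_Y=\nabla_YC_X. \tag{5}$$
The same identity with $Y=u$, together with $D_XL=C_X$, gives
$$(\nabla_XL)Z=XZ-T\big((e\otimes Z)\Delta X\big)=XZ+\theta(XZ)e-\theta(Z)X .$$
Antisymmetrizing, we get $(d_\nabla L)(X,Z)=\theta(X)Z-\theta(Z)X$, which equals $d_\nabla(a_0I)(X,Z)$. So $d_\nabla(L-a_0I)=0$. By (3), the formula for $\nabla_XL$ can also be written as
$$\nabla_XL=C_X+QC_X-C_XQ. \tag{6}$$

### Step 3. Flatness

For $u$ in a bounded open subset of $M$ and all large real $z$, put
$$\rho=(ze-u)^{-1},\qquad \psi=\exp\theta\big(\log(ze-u)\big),\qquad W=\psi\rho ,$$
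where $\log(ze-u)=(\log z)e-\sum_{k\ge1}u^k/(kz^k)$. A dot denotes $\partial/\partial z$.

We have $\Delta\rho=(\rho\otimes\rho)\Delta u$, as one sees by multiplying both sides by $(ze-u)\otimes(ze-u)$. Ordinary differentiation in the commutative algebra $A$ gives the first two lines below, and (2) gives the third:
$$\begin{aligned}
\dot W&=\psi\,\big(\theta(\rho)\rho-\rho^2\big),\\
D_YW&=\psi\,\big(Y\rho^2-\theta(Y\rho)\rho\big),\\
\Gamma(Y,W)&=\psi\,\big(\theta(Y\rho)\rho-\theta(\rho)Y\rho\big).
\end{aligned}$$
Adding the last two lines, we obtain
$$\nabla_YW=-C_Y\dot W. \tag{7}$$
The connection does not depend on $z$, so also $\nabla_X\dot W=-C_X\ddot W$. Hence
$$\nabla_X\nabla_YW=-(\nabla_XC_Y)\dot W+XY\ddot W.$$
By (5) this is symmetric in $X,Y$, so the curvature $R(X,Y)$ annihilates $W$. Dividing by $\psi$ and expanding $\rho$, we find
$$\sum_{k\ge0}z^{-k-1}R(X,Y)u^k=0\qquad\text{for all large }z.$$
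Thus $R(X,Y)u^k=0$ for all $k$. The powers of $u$ span $A$, so $R=0$.

Now let $K$ be any endomorphism-valued one-form. Since $R=0$, the curvature of $\nabla-K$ is $-\nabla_XK_Y+\nabla_YK_X+[K_X,K_Y]$. So $\nabla-K$ is flat if
$$\nabla_XK_Y-K_XK_Y\quad\text{is symmetric in }X,Y. \tag{8}$$
By (5), this holds for $K_Y=\lambda C_Y$. The connection $\nabla-\lambda\circ$ is torsion-free because $\circ$ is commutative. Hence $\nabla$ is a flat structure on $(M,\circ,e)$.

### Step 4. The dual structure

On $M^\times$ define $\nabla^*_XY=\nabla_XY-Q(X*Y)$, as in (1). Then $\nabla^*_XE=QX-QX=0$. The connection $\nabla^*-\lambda*$ is torsion-free and equals $\nabla-K$, where
$$K_Y=NL^{-1}C_Y,\qquad N=Q+\lambda I.$$
By (4) and (6), $\nabla N=0$ and $\nabla_XL=(I+N)C_X-C_XN$. Therefore
$$\begin{aligned}
\nabla_XK_Y&=NL^{-1}\big(\nabla_XC_Y-(\nabla_XL)L^{-1}C_Y\big)\\
&=NL^{-1}\big(\nabla_XC_Y-(I+N)\,C_XL^{-1}C_Y\big)+K_XK_Y .
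\end{aligned}$$
The operator $C_XL^{-1}C_Y$ is multiplication by $u^{-1}XY$. Together with (5), this gives (8). So $\nabla^*$ is a flat structure on $(M^\times,*,E)$.

For any torsion-free connection $\bar\nabla$, symmetric tensor $S$ and endomorphism field $F$, the definition of $d_{\bar\nabla}$ gives
$$(d_{\bar\nabla+S}F-d_{\bar\nabla}F)(X,Y)=S(X,FY)-S(FX,Y). \tag{9}$$
The right side vanishes for $S(X,Y)=-Q(u^{-1}XY)$ and $F=V\circ$. Hence $d_{\nabla^*}(V\circ)=d_\nabla(V\circ)$, and existence is proved.

### Step 5. Uniqueness

Suppose that two torsion-free connections give the same exterior covariant derivative of $L$, and let $S$ be their difference. By (9), $S(uX,Y)=S(X,uY)$. Hence $S(u^k,Y)=S(e,u^kY)$ for all $k$. The powers of $u$ span $A$, so
$$S(X,Y)=S(e,XY). \tag{10}$$

Any candidate for $\nabla$ satisfies $(d_\nabla L)(X,Y)=\theta(X)Y-\theta(Y)X$, so (10) applies to the difference of two candidates. Both make $e$ parallel, so $S(e,\cdot)=0$. Thus $S=0$.

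Any candidate for $\nabla^*$ satisfies $d_{\nabla^*}L=d_\nabla L$, so (10) applies again. Both candidates make $E$ parallel, so $S(u,\cdot)=0$. By (10), $S(X,Y)=S(u,u^{-1}XY)=0$. $\qquad\blacksquare$

## 4. The Christoffel symbols

The proof is complete. This section only translates (1) into the coordinates of Theorem A.

Write $X_\alpha(t)=\sum_iX^{i(\alpha)}t^{i-1}$ and $w_\alpha=m_\alpha\epsilon_\alpha$, so that $\theta(X)=\sum_\sigma w_\sigma X_\sigma(0)$. Put
$$g_{\alpha\sigma}(t)=\frac{w_\sigma}{u_\alpha(t)-u^{1(\sigma)}} .$$
Regularity means that the $u^{1(\alpha)}$ are distinct and that $u^{2(\alpha)}\ne0$ when $m_\alpha\ge2$. So $g_{\alpha\sigma}$ is a power series for $\sigma\ne\alpha$, and $g_{\alpha\alpha}$ has at most a simple pole at $t=0$. If $m_\alpha=1$, set $g_{\alpha\alpha}=0$.

The $\alpha$-th component of $T$ is the sum over $\sigma$ of $w_\sigma$ times the algebra homomorphism $X\otimes Y\mapsto X_\alpha(t)Y_\sigma(0)$. Hence (1) becomes
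$$\Gamma(X,Y)_\alpha(t)\equiv-\sum_\sigma g_{\alpha\sigma}(t)\,\big(X_\alpha(t)-X_\sigma(0)\big)\big(Y_\alpha(t)-Y_\sigma(0)\big)\pmod{t^{m_\alpha}}.$$
So a Christoffel symbol with upper index $k(\alpha)$ is the coefficient of $t^{k-1}$ in the series below, where $\beta\neq\alpha$.

| Lower indices (in either order) | Series |
|---|---|
| $1(\beta),\ j(\alpha)$ | $t^{j-1}g_{\alpha\beta}$ |
| $1(\beta),\ 1(\beta)$ | $-g_{\alpha\beta}$ |
| $1(\alpha),\ j(\alpha)$ | $-t^{j-1}\sum_{\sigma\ne\alpha}g_{\alpha\sigma}$ |
| $i(\alpha),\ j(\alpha)$ with $i,j\ge2$ | $-t^{i+j-2}\sum_{\sigma}g_{\alpha\sigma}$ |
| all other pairs | $0$ |

The recursions of [1, §8.1] are the identities $(u_\alpha(t)-u^{1(\sigma)})\,g_{\alpha\sigma}=w_\sigma$, read coefficient by coefficient.

For the dual connection, (1) and (3) give
$$\Gamma^{*k(\alpha)}_{i(\beta)j(\gamma)}=\Gamma^{k(\alpha)}_{i(\beta)j(\gamma)}-\Big(1-\sum_\sigma w_\sigma\Big)\delta^\alpha_\beta\,\delta^\alpha_\gamma\,(E^{-1})^{(k-i-j+2)(\alpha)}-\delta_{\beta\gamma}\,\delta^k_1\delta^1_i\delta^1_j\,\frac{w_\beta}{u^{1(\beta)}}$$
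for all $\alpha,\beta,\gamma$. Here $(E^{-1})^{l(\alpha)}$ is the coefficient of $t^{l-1}$ in $1/u_\alpha(t)$. This is the formula in the main theorem of [1], where the case $\alpha=\beta$ of the last term is merged with the middle term.

## References

1. P. Lorenzoni, S. Perletti, *Integrable systems, Nijenhuis geometry and Lauricella bi-flat structures*, arXiv:2208.14817. Published as *Integrable hierarchies, Frölicher–Nijenhuis bicomplexes and Lauricella bi-flat F-manifolds*, Nonlinearity 36 (2023), 6925–6990. Section numbers refer to the 2022 preprint.
2. A. Arsie, P. Lorenzoni, *From Darboux–Egorov system to bi-flat F-manifolds*, J. Geom. Phys. 70 (2013), 98–116.
3. L. David, C. Hertling, *Regular F-manifolds: initial conditions and Frobenius metrics*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017).
4. P. Lorenzoni, *Darboux–Egorov system, bi-flat F-manifolds and Painlevé VI*, Int. Math. Res. Not. (2014); arXiv:1207.5979.
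5. P. Lorenzoni, M. Pedroni, *Natural connections for semi-Hamiltonian systems: the case of the $\epsilon$-system*, arXiv:0912.3697.
6. P. Lorenzoni, S. Perletti, K. van Gemst, *Integrable hierarchies and F-manifolds with compatible connection*, arXiv:2408.02585.
7. A. Arsie, P. Lorenzoni, *Cyclic F-manifolds, distinguished connections and integrability*, arXiv:2605.25277.
8. P. Lorenzoni, F. Magri, *A cohomological construction of integrable hierarchies of hydrodynamic type*, Int. Math. Res. Not. (2005).
9. Y. Konishi, S. Minabe, Y. Shiraishi, *Almost duality for Saito structure and complex reflection groups*, J. Integrable Syst. 3 (2018).
10. M. V. Pavlov, *Integrable hydrodynamic chains*, J. Math. Phys. 44 (2003); arXiv:nlin/0301010.
11. Y. Kodama, B. Konopelchenko, *Confluence of hypergeometric functions and integrable hydrodynamic type systems*, arXiv:1510.01540.
12. A. Arsie, P. Lorenzoni, *Superpotentials for F-manifolds and bi-flat F-structures on the orbit spaces of reflection groups*, arXiv:2611.29736.
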